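\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\hfhat}{\widehat{HF}}
\newcommand{\Vl}{\underline{V}_0}

\begin{document}

\title{Floer Homology and Rationally Slice Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the knot Floer complex and its conjugation symmetry to define homomorphisms \(\psi_j\) (\(j\geq 2\)) from the smooth concordance group to \(\Z\). They count arrows in a zigzag, which we call the \emph{main string} of the knot. Unlike the homomorphisms defined from the complex alone, they can be nonzero on rationally slice knots. We compute them for the \((2n-1,1)\) cables of the figure-eight knot and find that these knots span a direct summand of the concordance group. In particular, the group of rationally slice knots has a \(\Z^\infty\) summand.
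\end{abstract}

\maketitle

\section{Introduction}

A knot in \(S^3\) is \emph{rationally slice} if it bounds a smooth disk in a rational homology ball. Such knots form a subgroup \(\mathcal{R}\) of the smooth concordance group \(\CC\). The first sign that \(\mathcal{R}\) is nontrivial was Cochran's observation, based on work of Fintushel and Stern \cite{FS}, that it contains the figure-eight knot \(E\). Cha \cite{Cha} showed that it contains \((\Z/2)^\infty\), and Kawauchi \cite{Kaw} showed that it contains every strongly negative amphichiral knot. Elements of infinite order were found much later by Hom, Kang, Park and Stoffregen \cite{HKPS}, who produced a subgroup \(\Z^\infty\subset\mathcal{R}\).

Their work leaves open the question we consider here: does \(\mathcal{R}\) have a \emph{direct summand} isomorphic to \(\Z^\infty\)? For a summand one needs integer valued homomorphisms. The infinite rank summands of the group of topologically slice knots in \cite{Hom}, \cite{OSS} and \cite{DHST} all come from the knot Floer complex of Ozsv\'ath--Szab\'o \cite{OSknots} and Rasmussen \cite{Ras}. Unfortunately, the invariants used there are unchanged by rational concordance, so they vanish on \(\mathcal{R}\). We will construct homomorphisms which do not.

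Let \(K_n\) be the \((2n-1,1)\) cable of \(E\). It is rationally slice, since \(E\) is and the same cable of the unknot is trivial. Up to mirror image, these are the knots studied in \cite{HKPS}.

\begin{tm}\label{Thm:Summand}
The knots \(K_n\) \((n\geq 2)\) are a basis for a direct summand of \(\CC\). In particular, \(\mathcal{R}\) has a direct summand isomorphic to \(\Z^\infty\).
\end{tm}

\subsection{The homomorphisms}
Our starting point is the method of Rasmussen's thesis \cite{Ras}. One cancels the differentials which preserve the Alexander filtration, and treats the resulting reduced complex as the invariant of the knot. Its higher differentials are then meaningful, it is multiplicative under connected sum, and it has a symmetry reversing the Alexander grading.

We carry the cancellation one step further, and remove the horizontal arrows of length one as well. What remains has two spectral sequences. The first records the longer horizontal arrows. The second converges to a group on which the symmetry acts as an involution, and on which its action is multiplicative. Starting at the generator which survives the first spectral sequence, we follow the two sets of differentials and the involution in turn. This traces out the main string of \(K\), and \(\psi_j(K)\) is the signed number of horizontal arrows of length \(j\) along it.

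Let \(\mathrm{Ord}(K)\) be the least \(k\) for which \(U^k\) kills the torsion in \(HFK^-(K)\).

\begin{tm}\label{Thm:Hom}
For each \(j\geq 2\), \(\psi_j\colon\CC\to\Z\) is a homomorphism, and \(\psi_j(K)=0\) when \(j>\mathrm{Ord}(K)\).
\end{tm}

\subsection{Cables of the figure-eight knot}
If we forget the symmetry, the Floer complex of \(K_n\) modulo \(UV\) is the sum of the complex of the unknot and some acyclic pieces. The symmetry attaches exactly one of these pieces to the main string. We detect this using the involutive version of Rasmussen's local \(h\)-invariant.

\begin{tm}\label{Thm:Cable}
For \(n,j\geq 2\),
\begin{equation*}
\psi_j(K_n)=\begin{cases}-1 & \text{if } j=n\\ \phantom{-}1 & \text{if } j=n-1\\ \phantom{-}0 & \text{otherwise.}\end{cases}
\end{equation*}
\end{tm}

Theorem~\ref{Thm:Summand} follows easily. The same argument shows that, apart from finitely many of the \(K_n\), the summand survives when we divide by all knots whose unknotting number or bridge number is below a given bound (Corollary~\ref{Cor:Quotient}).

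\subsection{Earlier work}
The symmetry we use is the map \(\iota\) of Hendricks and Manolescu \cite{HM}, whose behavior under concordance and connected sum is due to Zemke \cite{Zem}. The fact that \(\iota\) couples the trivial summand of the complex of \(K_n\) to an acyclic one was discovered in \cite{HKPS}. The idea of keeping only the horizontal differential and the action of \(\iota\) on \(\widehat{HFK}\) is due to Kang and Park \cite{KP}, who used an ordering on the resulting group to prove linear independence for cables of many other knots. Hom, Kang and Park \cite{HKP} found a subgroup \(\Z^\infty\subset\mathcal{R}\) consisting of topologically slice knots. These papers prove independence by comparing complexes, and as far as we know, it has not previously been shown that \(\mathcal{R}\) has a summand of infinite rank.

Counting the arrows of a zigzag is the strategy of Dai, Hom, Stoffregen and Truong, who applied it to homology spheres in \cite{DHSTsph} and to knot complexes without \(\iota\) in \cite{DHST}. We also borrow their idea of proving additivity by comparing the gradings of the two ends. Two things prevent a direct application of their work: \(\iota\) is not an involution, and the formula for \(\iota\) on a connected sum has a correction term. Section~\ref{Sec:Folded} removes both difficulties.

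Our computation covers odd cables only. We make no claim about the even cables studied in \cite{DKMPS}, or about summands consisting of knots which are both topologically and rationally slice.

\section{The knot Floer complex}\label{Sec:Review}

In this section we fix notation and recall the facts we need. All homology is taken with coefficients in \(\F=\Z/2\).

\subsection{The reduced complex}
The knot Floer complex \(C=C(K)\) is a finitely generated free complex over \(\F[U,V]\). It has a bigrading \((\gr_U,\gr_V)\) in which \(U\), \(V\) and \(\partial\) have degrees \((-2,0)\), \((0,-2)\) and \((-1,-1)\). The Alexander grading is \(A=(\gr_U-\gr_V)/2\), so \(U\) lowers \(A\) by one and \(V\) raises it by one. A term \(U^jz\) in \(\partial y\) is a \emph{horizontal arrow of length} \(j\), and a term \(V^jz\) is a \emph{vertical arrow}. The homology of \(C/V\) is \(HFK^-(K)\), which has rank one over \(\F[U]\). The homology of \(C/(U-1)\) is \(\F[V]\), generated in degree \(\gr_V=0\).

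By the cancellation lemma \cite[Section 5.1]{Ras}, we may assume that \(C\) is \emph{reduced}, meaning that \(\partial\equiv 0\) modulo \((U,V)\). Then \(M=C/(U,V)\) is \(\widehat{HFK}(K)\). Homotopic maps between reduced complexes induce the same map on \(M\), and a homotopy equivalence between them is an isomorphism.

Choose a homogeneous basis of \(C\), and let \(\Phi,\Psi\colon M\to M\) be the coefficients of \(U\) and \(V\) in \(\partial\). They change \(A\) by \(+1\) and \(-1\) respectively, and they commute with the map on \(M\) induced by any chain map. Since \(\partial^2=0\),
\begin{equation*}
\Phi^2=\Psi^2=0\quad\text{and}\quad\Phi\Psi=\Psi\Phi.
\end{equation*}

\subsection{The symmetry}
There is a homotopy equivalence \(\iota\colon C\to C\) which exchanges \(U\) with \(V\) and \(\gr_U\) with \(\gr_V\). We use the same letter for the induced map on \(M\), which satisfies \(\iota\Phi=\Psi\iota\) and \(\iota\Psi=\Phi\iota\). The following statement is obtained from the results of \cite{HM} and \cite{Zem} by reducing the formulas for \(\iota\) modulo \((U,V)\).

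\begin{thrm}\label{Thm:Iota}
The map \(\iota\) has the following properties.
\begin{enumerate}
\item On \(M\), we have \(\iota^2=1+\Phi\Psi\).
\item There is an isomorphism \(C(K\#K')\cong C(K)\otimes C(K')\), under which the symmetry acts on \(M\otimes M'\) by \((1+\Phi\otimes\Psi)(\iota\otimes\iota)\).
\item If \(K\) and \(K'\) are concordant, there are bigraded chain maps \(C(K)\to C(K')\) and \(C(K')\to C(K)\) which commute with \(\iota\) up to homotopy and induce isomorphisms on homology after inverting \(U\) and \(V\).
\end{enumerate}
\end{thrm}

The maps in part (3) also induce isomorphisms on \(HFK^-/\tors\). Indeed, after setting \(U=1\) they induce nonzero graded maps \(\F[V]\to\F[V]\) on homology. They are therefore quasi-isomorphisms, and remain so when we set \(V=0\). Thus they are nonzero on \(HFK^-/\tors\cong\F[U]\). Their composite is a nonzero endomorphism of \(\F[U]\) of degree zero, so both are isomorphisms.

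We will also use the invariant \(\Vl(K)\) of \cite{HM}, which refines the local \(h\)-invariant \(h_0(K)\) of \cite{Ras}. Consider the homology of the part of \(C\) with \(A=0\). Then \(-2\Vl(K)\) is the greatest grading of a class which is fixed by \(\iota\) and is not killed by any power of \(UV\). It is shown in \cite{HM} that \(\Vl(E)=1\). Hendricks and Mallick \cite{HMal} proved that for \(p,q>0\) with \(p\) odd, \(\Vl(K_{p,q})=\Vl(K)+h_0(T_{p,q})\). Hence
\begin{equation}\label{Eq:V0}
\Vl(K_n)=1.
\end{equation}

\subsection{Complexes over a polynomial ring}\label{Subsec:Bockstein}
Let \(\xi\) be a variable of degree \(\pm1\). By a \emph{complex over} \(\F[\xi]\) we mean a finitely generated free graded module \(G\) with a linear map \(d\) of degree \(1\) such that \(d^2=0\). The kernel of \(d\) is a summand of \(G\), so Smith normal form provides a \emph{standard basis}. This is a homogeneous basis consisting of pairs \((y,z)\) with \(dy=\xi^kz\), together with some unpaired cycles \(w\). We call \(k\geq 0\) the \emph{exponent} of the pair.

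The spectral sequence of \(G\) can be recorded as a filtration on the graded vector space \(W=H(G/\xi)\). Put
\begin{equation*}
Z_k=\{[y]\mid dy\in\xi^kG\}\quad(k\geq1),\qquad B_k=\{[z]\mid \xi^kz\in dG\}\quad(k\geq0),
\end{equation*}
where brackets denote the class in \(W\). Let \(Z_\infty=\bigcap Z_k\) and \(B_\infty=\bigcup B_k\). Then
\begin{equation*}
0=B_0\subset B_1\subset\cdots\subset B_\infty\subset Z_\infty\subset\cdots\subset Z_2\subset Z_1=W,
\end{equation*}
and the formula \([y]\mapsto[\xi^{-k}dy]\) defines isomorphisms
\begin{equation*}
d^k\colon Z_k/Z_{k+1}\to B_k/B_{k-1}\qquad(k\geq1).
\end{equation*}
All of this is visible in a standard basis. The pairs of exponent \(k\geq 1\) give bases for the source and target of \(d^k\). The unpaired cycles give bases for \(Z_\infty/B_\infty\), for \(H(G)/\tors\), and for \(H(G/(\xi-1))\). Pairs of exponent \(0\) contribute nothing.

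\section{Folded complexes}\label{Sec:Folded}

We now describe the part of the pair \((C,\iota)\) which we intend to keep. From here on, the degree of an element is its Alexander grading. The variable \(U\) has degree \(-1\), and \(t\) is a new variable of degree \(+1\).

\subsection{Definitions}
\begin{defn}
A folded complex \(X\) consists of
\begin{enumerate}
\item a complex \(P\) over \(\F[U]\) and a complex \(T\) over \(\F[t]\),
\item an identification of the graded vector spaces \(H(P/U)\) and \(H(T/t)\), both of which we call \(W\), and
\item an involution \(\sigma\) of the vector space \(N=H(T/(t-1))\).
\end{enumerate}
A morphism is a pair of chain maps \(P\to P'\) and \(T\to T'\) of degree zero which induce the same map on \(W\), and for which the induced map on \(N\) commutes with \(\sigma\).
\end{defn}

We call \(X\) \emph{knot-like} if \(H(P)\) has rank one. Two knot-like complexes are \emph{locally equivalent} if there are morphisms in both directions which induce isomorphisms on \(H(P)/\tors\).

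The product \(X\otimes X'\) consists of \(P\otimes_{\F[U]}P'\) and \(T\otimes_{\F[t]}T'\). By the K\"unneth formula, its groups are \(W\otimes W'\) and \(N\otimes N'\), and we give it the involution \(\sigma\otimes\sigma'\). The functor \(H(P)/\tors\) is also multiplicative, so products of locally equivalent complexes are locally equivalent.

\subsection{The folded complex of a knot}
Let \(C\) be the reduced complex of \(K\). The differential on \(C/V\) is divisible by \(U\), so we may set
\begin{equation*}
P=(C/V,\ U^{-1}\partial)\quad\text{and}\quad T=(M\otimes\F[t],\ \Phi+t^2\Psi).
\end{equation*}
Both differentials have degree \(1\) and square to zero, and both reduce to \(\Phi\) on \(M\). Thus
\begin{equation*}
W=H(M,\Phi)\quad\text{and}\quad N=H(M,\Phi+\Psi).
\end{equation*}
Note that a horizontal arrow of length \(j\) has exponent \(j-1\) in \(P\).

The maps \(\iota\), \(\Phi\) and \(\Psi\) commute with \(\Phi+\Psi\), so they act on \(N\). The reason for introducing \(N\) is the following fact.

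\begin{lem}\label{Lem:Vanish}
The maps \(\Phi\) and \(\Psi\) act trivially on \(N\).
\end{lem}

\begin{proof}
Let \(D=\Phi+\Psi\). Since \(D\) changes the parity of the degree, it suffices to consider a cycle \(z\) whose terms all have the same parity. We have \(\Phi z=\Psi z\). Let \(g\colon M\to M\) be multiplication by \(\lceil s/2\rceil\) in degree \(s\). In even degrees, \(Dg+gD=\Phi\), and in odd degrees, \(Dg+gD=\Psi\). In either case, \(\Phi z=\Psi z=Dgz\).
\end{proof}

By the lemma and Theorem~\ref{Thm:Iota}(1), \(\iota\) induces an involution \(\sigma\) of \(N\). We denote the resulting folded complex by \(X(K)\). It is knot-like, since dividing the differential by \(U\) does not change the rank of the homology.

\begin{prop}\label{Prop:Knots}
The local equivalence class of \(X(K)\) is a concordance invariant, and \(X(K\#K')\cong X(K)\otimes X(K')\).
\end{prop}

\begin{proof}
Let \(f\) be one of the maps in Theorem~\ref{Thm:Iota}(3). Its reduction modulo \(V\) commutes with \(\partial\), and hence with \(U^{-1}\partial\). Its reduction modulo \((U,V)\) commutes with \(\Phi\), \(\Psi\) and \(\iota\). These two reductions define a morphism of folded complexes. Dividing the differential by \(U\) changes neither the cycles nor the saturation of the boundaries, so \(H(P)/\tors=HFK^-/\tors\). We saw above that \(f\) is an isomorphism on this module.

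For the second claim, it is clear that \(P\) and \(T\) take tensor products to tensor products. The term \(\Phi\otimes\Psi\) in Theorem~\ref{Thm:Iota}(2) acts trivially on \(N\otimes N'\) by Lemma~\ref{Lem:Vanish}, so the involution is \(\sigma\otimes\sigma'\).
\end{proof}

\section{The main string}\label{Sec:Strings}

In this section we classify knot-like folded complexes up to local equivalence. We first translate the problem into one about filtered vector spaces, whose solution is classical.

\subsection{Linked systems}
Fix a finite set \(I\). For each \(i\in I\), fix two finite totally ordered sets, whose elements we call \emph{labels}. These sets are all disjoint. Finally, fix a collection of disjoint pairs of distinct labels. A \emph{linked system} consists of
\begin{enumerate}
\item a finite dimensional vector space \(W_i\) for each \(i\in I\),
\item two filtrations of \(W_i\), whose successive quotients are indexed by the two sets of labels, and
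\item an isomorphism between the two quotients indexed by each pair.
\end{enumerate}
A morphism is a collection of linear maps which preserve the filtrations and commute with these isomorphisms.

Suppose each \(W_i\) has a basis such that every step of both filtrations is spanned by basis vectors. Then each basis vector has two labels, and determines a basis vector in each of the corresponding quotients. We say the system is a \emph{string} if all the basis vectors can be listed as \(w_0,\ldots,w_r\), and the labels of \(w_k\) can be ordered as \((\ell_k,\ell_k')\), in such a way that
\begin{enumerate}
\item for \(1\le k\le r\), the label \(\ell'_{k-1}\) is paired with \(\ell_k\), and the given isomorphism identifies the class of \(w_{k-1}\) with that of \(w_k\), and
\item the labels \(\ell_0\) and \(\ell_r'\) are unpaired.
\end{enumerate}
The sequence \(\ell_0,\ell_0',\ldots,\ell_r,\ell_r'\) is the \emph{word} of the string.

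\begin{thrm}[\cite{NR}, \cite{CB}, \cite{Bon}]\label{Thm:Bunch}
Every linked system is a direct sum of strings and of systems in which all the unpaired quotients vanish. Strings are indecomposable, and isomorphic strings have the same word up to reversal.
\end{thrm}

\noindent{\bf Remark:} This is the classification of representations of a bunch of chains, in the case where no label is paired with itself. To pass to the matrix form used in the references, split both filtrations of \(W_i\) and write down the change of basis matrix. Linked systems correspond to the representations in which all these matrices are invertible, a condition which passes to summands. The indecomposable representations are strings and bands. Bands involve no unpaired labels, and a string which ends at a paired label has a zero row or column, so it cannot occur.

\subsection{The linked system of a folded complex}
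Let \(X\) be a folded complex. We define a linked system \(\LL(X)\) whose vector spaces are \(N\) and the graded pieces \(W_s\) of \(W\).

By Section~\ref{Subsec:Bockstein}, each \(W_s\) has one filtration coming from \(P\) and another coming from \(T\). We distinguish them by superscripts.

The first filtration of \(N\) is defined by letting \(F_sN\) consist of the classes of homogeneous cycles of degree \(s\) in \(T\). Multiplying by \(t\) shows that \(F_sN\subset F_{s+1}N\). In a standard basis, \(F_sN\) is spanned by the unpaired cycles of degree at most \(s\). Thus there is a natural isomorphism
\begin{equation}\label{Eq:Level}
(Z^T_\infty/B^T_\infty)_s\cong F_sN/F_{s-1}N.
\end{equation}
For the second filtration, let \(\omega=1+\sigma\). Then \(\omega^2=0\), and we use
\begin{equation*}
0\subset\im\omega\subset\ker\omega\subset N.
\end{equation*}

The paired quotients are those related by the maps \(d^k\) of \(P\), by the maps \(d^k\) of \(T\), by the isomorphisms \eqref{Eq:Level}, and by \(\omega\colon N/\ker\omega\to\im\omega\). Only two kinds of quotient are left unpaired:
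\begin{equation*}
(Z^P_\infty/B^P_\infty)_s\quad\text{and}\quad\ker\omega/\im\omega.
\end{equation*}
When comparing finitely many complexes, we take the ranges of \(s\) and \(k\) large enough for all of them. A morphism of folded complexes induces a morphism of linked systems. Conversely, we have

\begin{lem}\label{Lem:Full}
Every morphism \(\LL(X)\to\LL(X')\) is induced by a morphism \(X\to X'\).
\end{lem}

\begin{proof}
Let \(g\colon W\to W'\) and \(h\colon N\to N'\) be the given maps. We define a chain map \(f\) on a standard basis of \(P\) or \(T\), writing \(\xi\) for the variable. All choices below are homogeneous. Pairs of exponent \(0\) are sent to zero.

Suppose \((y,z)\) is a pair of exponent \(k\geq1\). Since \(g[y]\in Z_k\), we can find \(y_1\) and \(z_1\) with \([y_1]=g[y]\) and \(dy_1=\xi^kz_1\). Since \(g\) commutes with \(d^k\), the class \([z_1]+g[z]\) lies in \(B_{k-1}\). Choose \(y_2\) and \(z_2\) with \([z_2]=[z_1]+g[z]\) and \(dy_2=\xi^{k-1}z_2\), and set
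\begin{equation*}
f(y)=y_1+\xi y_2,\qquad f(z)=z_1+z_2.
\end{equation*}
Then \(df(y)=\xi^kf(z)\), and \(f\) induces \(g\) on \([y]\) and \([z]\).

If \(w\) is an unpaired cycle of \(P\), then \(g[w]\in Z_\infty\), and we let \(f(w)\) be any cycle representing this class.

Finally, let \(w\) be an unpaired cycle of \(T\) of degree \(s\). The image under \(h\) of its class in \(N\) lies in \(F_sN'\), so it is represented by a cycle \(w_1\) of degree \(s\). Compatibility with \eqref{Eq:Level} says that \([w_1]+g[w]\in B_\infty\). Represent this element by a cycle \(w_2\) whose homology class is torsion, and put \(f(w)=w_1+w_2\). Then \([f(w)]=g[w]\). The class of \(w_2\) in \(N'\) vanishes, and the unpaired cycles are a basis of \(N\), so \(f\) induces \(h\) on \(N\). In particular, it commutes with \(\sigma\).
\end{proof}

\subsection{Definition of \(\psi_j\)}
Now suppose \(X\) is knot-like, so \(Z^P_\infty/B^P_\infty\) is one dimensional. If we decompose \(\LL(X)\) as in Theorem~\ref{Thm:Bunch}, this quotient is nonzero in exactly one summand. That summand is a string with exactly one end in \(Z^P_\infty/B^P_\infty\), so its other end lies in \(\ker\omega/\im\omega\). We call it the \emph{main string} \(S(X)\), and we always read it starting from the first of these two ends.

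\begin{prop}\label{Prop:Invariance}
The word of \(S(X)\) depends only on the local equivalence class of \(X\).
\end{prop}

\begin{proof}
Let \(S\) and \(S'\) be main strings of locally equivalent complexes. (This includes the case of two decompositions of the same complex.) Composing with inclusions and projections, we get morphisms \(S\to S'\) and \(S'\to S\) which are nonzero on the one dimensional space \(Z^P_\infty/B^P_\infty\). Neither composite is nilpotent. Since \(S\) and \(S'\) are indecomposable, Fitting's lemma shows that both composites are automorphisms, so \(S\cong S'\). Their words agree up to reversal by Theorem~\ref{Thm:Bunch}, and we have specified the direction.
\end{proof}

\begin{defn}
For \(j\geq2\), consider the steps of \(S(X)\) which use the map \(d^{j-1}\) of \(P\). Then \(\psi_j(X)\) is the number of these steps which go from source to target, minus the number which go from target to source. For a knot, \(\psi_j(K)=\psi_j(X(K))\).
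\end{defn}

\noindent{\bf Example 1:} The complex of the \((3,4)\) torus knot has generators \(y_0,\ldots,y_4\) with
\begin{equation*}
\partial y_1=Uy_0+V^2y_2,\qquad\partial y_3=U^2y_2+Vy_4.
\end{equation*}
Here \(W\) is spanned by \(y_2,y_3,y_4\), and \(N\) is spanned by \(y_2\). The main string starts at \(y_4\), goes backward along \(dy_3=t^2y_4\) in \(T\), goes forward along \(dy_3=Uy_2\) in \(P\), and then passes to \(N\) and stops. Thus \(\psi_2=1\), and the other \(\psi_j\) vanish.

\vskip0.05in
\noindent{\bf Example 2:} The complex of \(E\) is the sum of a single generator and a square whose sides have length one. The square contributes nothing to \(W\) or \(N\), so \(\psi_j(E)=0\) for all \(j\). This is as it should be, since \(E\) has order two.

\section{Additivity}\label{Sec:Additivity}

The main string of a product can be much more complicated than those of its factors, and we will not try to find it. Instead, we interpret \(\psi_j\) as the difference between the gradings of its two ends. The ends of a product are easy to locate.

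\subsection{Realizing a string}
Let \(S=S(X)\). We build a folded complex \(Y(S)\) with \(\LL(Y(S))\cong S\) as follows. Both \(P\) and \(T\) are freely generated by those basis vectors of \(S\) which lie in \(W\). Whenever \(S\) identifies \(y\) with \(z\) by the map \(d^k\) of \(P\), we set \(dy=U^kz\) in \(P\). We define the differential on \(T\) in the same way. The unpaired generators of \(T\) correspond under \eqref{Eq:Level} to the basis vectors of \(S\) which lie in \(N\). We use this correspondence to transport \(\omega\), and set \(\sigma=1+\omega\).

By Lemma~\ref{Lem:Full}, the inclusion and projection of the summand \(S\) are induced by morphisms between \(Y(S)\) and \(X\). They are isomorphisms on \(Z^P_\infty/B^P_\infty\), and hence on \(H(P)/\tors\). Thus \(X\) is locally equivalent to \(Y(S)\).

\subsection{Weights}
Fix \(j\geq 2\). A \emph{weighting} of \(\LL(X)\) is an additional \(\Z\)-grading on each \(W_s\) and on \(N\), such that
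\begin{enumerate}
\item every step of every filtration is a graded subspace,
\item the map \(d^{j-1}\) of \(P\) raises weight by one, and
\item all the other isomorphisms of \(\LL(X)\) preserve weight.
\end{enumerate}

\begin{lem}\label{Lem:Ends}
Suppose \(X\) is knot-like, \(\LL(X)\) has a weighting, and \(\ker\omega/\im\omega\) is one dimensional. If \(Z^P_\infty/B^P_\infty\) has weight \(\alpha\) and \(\ker\omega/\im\omega\) has weight \(\beta\), then \(\psi_j(X)=\beta-\alpha\).
\end{lem}

\begin{proof}
Regard the pieces of each weight as separate vector spaces. This gives a new linked system, to which we apply Theorem~\ref{Thm:Bunch}. When we forget the weights, the result is a decomposition of \(\LL(X)\) in which the main string has a homogeneous basis. This string starts in weight \(\alpha\) and ends in weight \(\beta\). The weight changes only at the steps counted by \(\psi_j\), and at each of these it changes by the sign with which the step is counted.
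\end{proof}

The system \(\LL(Y(S))\) has a weighting in which the first basis vector has weight \(0\), since conditions (2) and (3) determine the weights of the others one at a time. The last basis vector then has weight \(\psi_j(X)\), and spans \(\ker\omega/\im\omega\).

\begin{lem}\label{Lem:Product}
Let \(Y=Y(S)\) and \(Y'=Y(S')\). The tensor product gradings on \(W\otimes W'\) and \(N\otimes N'\) define a weighting of \(\LL(Y\otimes Y')\).
\end{lem}

\begin{proof}
If we give \(t\) weight zero, the differentials on \(T\) and \(T'\) preserve weight, as do \(\sigma\) and \(\sigma'\). The same is therefore true of \(T\otimes T'\) and \(\sigma\otimes\sigma'\). This takes care of everything except the filtration coming from \(P\otimes P'\).

The complex \(P\otimes P'\) is a direct sum of products of pairs and unpaired cycles. A product involving an unpaired cycle is already in standard form. So suppose \(dy=U^kz\) and \(dy'=U^lz'\). By symmetry we may assume \(k\leq l\). Omitting tensor signs, we have
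\begin{equation*}
d(yy')=U^k(zy'+U^{l-k}yz'),\qquad d(yz')=U^kzz'.
\end{equation*}
The four elements appearing here are a standard basis for the product, made up of two pairs of exponent \(k\). If \(k<l\), the second of them reduces modulo \(U\) to \(zy'\). If \(k=l\), it reduces to \(zy'+yz'\), whose two terms have equal weight. Thus all four reductions are homogeneous. In both pairs, the weight changes by the same amount as it does from \(y\) to \(z\). This amount is \(1\) if \(k=j-1\) and \(0\) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Hom}]
Let \(X\) and \(X'\) be knot-like, with main strings \(S\) and \(S'\). Then \(X\otimes X'\) is locally equivalent to \(Y(S)\otimes Y(S')\), which has a weighting by Lemma~\ref{Lem:Product}. The unpaired cycle of \(P\otimes P'\) is the product of the first basis vectors of \(S\) and \(S'\), so it has weight \(0\).

As a graded module over \(\F[\Z/2]\), the group \(N\) of \(Y(S)\) is the sum of a free module and one trivial module, which has weight \(\psi_j(X)\). The same holds for \(Y(S')\). The product of a free module with any module is free. Thus in \(N\otimes N'\), the quotient \(\ker\omega/\im\omega\) is one dimensional, and has weight \(\psi_j(X)+\psi_j(X')\). By Lemma~\ref{Lem:Ends} and Proposition~\ref{Prop:Invariance},
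\begin{equation*}
\psi_j(X\otimes X')=\psi_j(X)+\psi_j(X').
\end{equation*}
Together with Proposition~\ref{Prop:Knots}, this shows that \(\psi_j\) is a homomorphism on \(\CC\).

Finally, a pair of exponent \(j-1\) in \(P\) gives a summand \(\F[U]/U^j\) of \(HFK^-(K)\). There are no such pairs when \(j>\mathrm{Ord}(K)\).
\end{proof}

\section{Cables of the figure-eight knot}\label{Sec:Cables}

Throughout this section, \(n\geq 2\), \(p=2n-1\), and \(C\) is the reduced complex of \(K_n\). We first describe \(C/UV\) and its gradings. These complexes also appear, up to duality, in \cite{HKPS}. We then determine as much of \(\iota\) as we need.

\subsection{The complex}
For \(1\leq i\leq p-2\), let \(H_i\) be the complex over \(\F[U,V]/UV\) with generators \(a_i,b_i,c_i,e_i,u_i,v_i\) and nonzero differentials
\begin{align*}
\partial b_i&=U^{i+1}a_i, & \partial u_i&=Vb_i+U^ie_i,\\
\partial c_i&=V^{p-i}a_i, & \partial v_i&=Uc_i+V^{p-1-i}e_i.
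\end{align*}
For \(i=0\) and \(i=p-1\), this hexagon degenerates to a rectangle. In both cases the formulas for \(\partial b_i\) and \(\partial c_i\) are unchanged, and there is just one other generator:
\begin{equation*}
\partial v_0=Uc_0+V^pb_0,\qquad\partial u_{p-1}=Vb_{p-1}+U^pc_{p-1}.
\end{equation*}

\begin{lem}\label{Lem:Shape}
\(C/UV\) is the direct sum of \(H_0,\ldots,H_{p-1}\) and a single generator \(x\) with \(\partial x=0\). The generator \(x\) has bigrading \((0,0)\), and \(A(a_i)=0\) for all \(i\).
\end{lem}

\begin{proof}
We use the cabling theorem of Hanselman and Watson \cite{HW}. The complex of a knot modulo \(UV\) is encoded by an immersed curve which winds around a vertical line of pegs at heights in \(\Z+\frac12\) (see also \cite{KWZ}). Generators are intersections with the line, and their Alexander gradings are their heights. To obtain the curve of the \((p,q)\) cable, one draws \(p\) copies of the original curve side by side, stretches each vertically by a factor of \(p\), and places each \(q\) units lower than the copy to its left. One then joins the loose ends and slides all the pegs horizontally onto one line. We read arcs on the left of the line as vertical arrows pointing down, and arcs on the right as horizontal arrows pointing up. (With this convention, the \((2,3)\) cable of the unknot is the right-handed trefoil, as it must be.)

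The curve of \(E\) consists of a horizontal line and a figure eight around the pegs at heights \(\pm\frac12\). The line gives the curve of the \((p,1)\) cable of the unknot, which is the generator \(x\).

Number the copies \(0,\ldots,p-1\) from left to right. The figure eight in copy \(i\) surrounds the pegs at heights \(p-i-\frac12\) and \(-i-\frac12\). Of the pegs between these heights, those at positive height belong to copies on its right, and those at negative height belong to copies on its left. After sliding, its two strands therefore run down the left side of the line, cross at height \(0\), and continue down the right side.

For \(1\le i\le p-2\), the curve meets the line at heights \(p-i\) and \(p-i-1\) (the generators \(c_i\) and \(v_i\)), twice at height \(0\) (\(a_i\) and \(e_i\)), and at heights \(-i\) and \(-i-1\) (\(u_i\) and \(b_i\)). Since it winds around its two pegs in opposite directions, the strand through \(c_i\) is the one which continues to \(b_i\). This is the complex \(H_i\). When \(i=0\) or \(p-1\), one arc has length zero, and removing it gives the rectangle.
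\end{proof}

\subsection{Gradings}
The lemma determines the bigrading on \(H_i\) only up to a shift. We fix the shift by computing the Floer homology of a surgery in two ways.

\begin{lem}\label{Lem:Gradings}
The bigradings \((\gr_U,\gr_V)\) of the generators are
\begin{align*}
x,a_i&\colon(0,0), & b_i&\colon(-2i-1,\,1), & u_i&\colon(-2i,\,0),\\
e_i&\colon(-1,-1), & c_i&\colon(1,\,1-2(p-i)), & v_i&\colon(0,\,-2(p-1-i)).
\end{align*}
\end{lem}

\begin{proof}
Let \((\delta_i,\delta_i)\) be the bigrading of \(a_i\). It suffices to show that \(\delta_i=0\), since the other values then follow from the differential.

By \cite{Gor}, \(S^3_p(K_n)=S^3_{1/p}(E)\#L\), where \(L\) is the lens space obtained by \(p\) surgery on the unknot. Since \(p\) is odd, there is a unique self-conjugate \(\mathrm{Spin}^c\) structure. We compute \(\hfhat\) in this structure with the mapping cone formulas of \cite{OSint} and \cite{OSrat}, shifting the absolute grading so that \(\hfhat(L)\) lies in degree zero. Recall that the complex \(\widehat{A}_s\) in these formulas is the part of \(C/UV\) with Alexander grading \(s\), graded by \(\gr_U\).

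For \(p\) surgery on \(K_n\), the cone involves those \(\widehat{A}_s\) with \(p\mid s\). The generator \(x\) contributes one copy of \(\F\) in degree \(0\), as it does for the unknot. The horizontal and vertical homologies of \(H_i\) vanish, so the maps in the cone are zero on \(H(\widehat{A}_s(H_i))\). All generators satisfy \(|A|\leq p\), so this group vanishes for \(|s|\geq p\).

For \(1\le i\le p-2\), the differential on \(\widehat{A}_0(H_i)\) cancels \(V^iu_i\) with \(V^{i+1}b_i\) and \(U^{p-1-i}v_i\) with \(U^{p-i}c_i\). This leaves \(a_i\) and \(e_i\). For the two rectangles, what is left is \(a_0,Vb_0\) and \(a_{p-1},Uc_{p-1}\). In every case the homology has one generator in degree \(\delta_i\) and one in degree \(\delta_i-1\). The Poincar\'e polynomial is therefore
\begin{equation*}
1+(1+q^{-1})\sum_{i=0}^{p-1}q^{\delta_i}.
\end{equation*}

On the other hand, the cone for \(1/p\) surgery on \(E\) contains \(p\) copies of \(\widehat{A}_0\), all with the same grading. In each copy, the square in \(C(E)\) contributes generators in degrees \(0\) and \(-1\). The Poincar\'e polynomial is thus \(1+p(1+q^{-1})\). Comparing the two expressions, we see that every \(\delta_i\) is zero.
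\end{proof}

\subsection{The involution}
Let \(m=n-1\), so that \(H_m\) is the middle hexagon.

\begin{prop}\label{Prop:IotaCable}
After adding a combination of the \(a_i\) to \(x\), the map \(\iota\) on \(M\) satisfies
\begin{equation*}
\iota a_i=a_{p-1-i},\qquad\iota e_i=e_{p-1-i},\qquad\iota x=x+a_m.
\end{equation*}
\end{prop}

\begin{proof}
Since \(C\) is reduced, \(\iota\) exchanges the complexes \(C/V\) and \(C/U\) isomorphically. It therefore exchanges the filtrations \(B_k\) which they define on \(M\), that is, the spans of the targets of horizontal and vertical arrows of length at most \(k\).

By Lemma~\ref{Lem:Gradings}, the part of \(M\) in bigrading \((0,0)\) is spanned by \(x\) and the \(a_i\). It is preserved by \(\iota\). The generator \(a_i\) is the target of a horizontal arrow of length \(i+1\) and of a vertical arrow of length \(p-i\). Thus
\begin{equation*}
\iota\langle a_0,\ldots,a_i\rangle=\langle a_{p-1-i},\ldots,a_{p-1}\rangle,\qquad
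\iota\langle a_i,\ldots,a_{p-1}\rangle=\langle a_0,\ldots,a_{p-1-i}\rangle.
\end{equation*}
Intersecting these subspaces gives \(\iota a_i=a_{p-1-i}\). The \(e_i\) span the part of \(M\) in bigrading \((-1,-1)\), and are targets of horizontal arrows of length \(i\) and vertical arrows of length \(p-1-i\). The same argument gives \(\iota e_i=e_{p-1-i}\).

Since \(\iota\) is invertible, \(\iota x=x+\sum\epsilon_ia_i\) for some \(\epsilon_i\in\F\). We have \(\iota^2x=x+\Phi\Psi x=x\), so \(\epsilon_i=\epsilon_{p-1-i}\). Replace \(x\) by \(x+\sum_{i<m}\epsilon_ia_i\). This does not affect Lemma~\ref{Lem:Shape}, and now \(\iota x=x+\epsilon_ma_m\).

Suppose that \(\epsilon_m=0\). We return to the full complex \(C\). By Lemma~\ref{Lem:Gradings}, no monomial other than \(1\) takes a generator into bigrading \((0,0)\). Thus the part of \(C\) in this bigrading maps isomorphically to the corresponding part of \(M\), and the equation \(\iota x=x\) holds in \(C\). Moreover, \(\partial x\) is divisible by \(UV\), so it is \(UV\) times an element of bigrading \((1,1)\). The same lemma shows that there are no nonzero elements in this bigrading, so \(x\) is a cycle.

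This cycle generates the homology of \(C/(U-1,V)\), and hence that of \(C/(U-1)\). Its class is therefore not killed by any power of \(UV\). It follows that \(\Vl(K_n)\leq0\), which contradicts equation~\eqref{Eq:V0}. So \(\epsilon_m=1\).
\end{proof}

\subsection{Conclusion of proof}
\begin{proof}[Proof of Theorem~\ref{Thm:Cable}]
The complexes \(P\) and \(T\) depend only on \(C/UV\), so they split as in Lemma~\ref{Lem:Shape}. The two rectangles are acyclic for \(\Phi+\Psi\). In each hexagon, the homology of \(\Phi+\Psi\) has basis \(a_i,e_i\). Thus \(N\) has a basis consisting of \(x\) and the \(a_i,e_i\) with \(1\leq i\leq p-2\). By Proposition~\ref{Prop:IotaCable}, \(\sigma\) preserves both \(\langle x,a_m,e_m\rangle\) and the span of the remaining basis vectors. Hence \(x\) and \(H_m\) together form a direct summand of \(X(K_n)\). This summand is knot-like and locally equivalent to \(X(K_n)\), so we may use it to find the main string.

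We drop the subscript \(m\). On \(N=\langle x,a,e\rangle\) we have \(\omega x=a\) and \(\omega a=\omega e=0\). The nonzero differentials in \(P\) are
\begin{equation*}
db=U^{n-1}a,\qquad du=U^{n-2}e,\qquad dv=c.
\end{equation*}

Suppose first that \(n\geq3\). The nonzero differentials in \(T\) are \(du=t^2b\) and \(dv=c\), and \(W\) has basis \(x,a,b,u,e\). The linked system is the single string
\begin{equation*}
x\ \sim\ \bar{x}\ \xrightarrow{\ \omega\ }\ \bar{a}\ \sim\ a\ \xleftarrow{\ U^{n-1}\ }\ b\ \xleftarrow{\ t^2\ }\ u\ \xrightarrow{\ U^{n-2}\ }\ e\ \sim\ \bar{e}.
\end{equation*}
Here bars denote elements of \(N\), and \(\sim\) is the isomorphism \eqref{Eq:Level}. The string crosses one horizontal arrow of length \(n\) backward and one of length \(n-1\) forward. So \(\psi_n=-1\), \(\psi_{n-1}=1\), and the other \(\psi_j\) vanish.

If \(n=2\), the nonzero differentials in \(T\) are \(du=e+t^2b\) and \(dv=c+t^2e\). Now \(W\) has basis \(x,a,b\). These three elements are unpaired cycles of \(T\), and \(\bar b=\bar e\) in \(N\). The string is
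\begin{equation*}
x\ \sim\ \bar{x}\ \xrightarrow{\ \omega\ }\ \bar{a}\ \sim\ a\ \xleftarrow{\ U\ }\ b\ \sim\ \bar{e},
\end{equation*}
so \(\psi_2=-1\) and the other \(\psi_j\) vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Summand}]
By Theorem~\ref{Thm:Hom}, the \(\psi_j\) combine to give a homomorphism
\begin{equation*}
\psi\colon\CC\to\bigoplus_{j\geq2}\Z.
\end{equation*}
Let \(f_2,f_3,\ldots\) be the standard basis of the target. By Theorem~\ref{Thm:Cable}, \(\psi(K_2)=-f_2\) and \(\psi(K_n)=f_{n-1}-f_n\) for \(n\geq3\). These elements are also a basis. Thus the \(K_n\) freely generate a subgroup \(\mathcal{K}\) on which \(\psi\) is an isomorphism, and \(\CC=\mathcal{K}\oplus\ker\psi\). Since \(\mathcal{K}\subset\mathcal{R}\), we also have \(\mathcal{R}=\mathcal{K}\oplus(\mathcal{R}\cap\ker\psi)\).
\end{proof}

\begin{cor}\label{Cor:Quotient}
For \(k\geq1\), let \(\CC_k\subset\CC\) be generated by the torsion elements, the knots of unknotting number at most \(k\), and the knots of bridge number at most \(k+1\). The rationally slice knots \(K_n\) with \(n>k\) are a basis for a direct summand of \(\CC/\CC_k\).
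\end{cor}

\begin{proof}
The number \(\mathrm{Ord}(K)\) is at most the unknotting number of \(K\) \cite{AE}, and is less than its bridge number \cite{JMZ}. Hence \((\psi_j)_{j>k}\) vanishes on \(\CC_k\). It takes the \(K_n\) with \(n>k\) to a basis of \(\bigoplus_{j>k}\Z\), so the preceding argument applies.
\end{proof}

\end{document}
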